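\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Z}{\mathbb{Z}}

\title{The complexity of isomorphism for $\om$-automatic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the isomorphism problem for $\om^n$-automatic structures is $\Si^2_1$-complete for every $n\geq 1$, as is the problem for $\om$-tree-automatic structures. In fact every $\Si^2_1$ equivalence relation on the integers reduces to isomorphism of injectively $\om$-automatic partial orders of height two. In contrast, we classify the $\om$-automatic boolean algebras and show that their isomorphism problem is decidable. We construct infinitely many $\om^2$-automatic atomless boolean algebras which are all isomorphic under CH, while no two are isomorphic under OCA or under AT. For commutative rings and nilpotent groups, independence from ZFC occurs already among $\om$-automatic structures.
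\end{abstract}

\maketitle

\section{Introduction}

A structure is $\om^n$-automatic if its elements can be named by words of length $\om^n$ in such a way that finite automata recognize the names, the equality and the relations. Naming the elements by infinite trees gives the larger class of $\om$-tree-automatic structures. Such a structure has a finite description, but it may have the size of the continuum. An isomorphism is then a set of reals, and the obvious upper bound for the isomorphism problem is the class $\Si^2_1$ of existential third-order arithmetic.

For automata on finite words the corresponding bound is attained: Khoussainov, Nies, Rubin and Stephan proved that the isomorphism problem is $\Si^1_1$-complete \cite{KNRS}. They also classified the automatic boolean algebras. For $\om$-words, Hjorth, Khoussainov, Montalb\'an and Nies found two structures whose isomorphism depends on the axioms of set theory \cite{HKMN}. The best lower bound known to us is due to Kuske, Liu and Lohrey, who showed that the problem is at least as hard as second-order arithmetic \cite{KLL}. The latter theory is only a $\Delta^2_1$-set.

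Continuing their work \cite{FT10}, Finkel and Todor\v{c}evi\'c proved in \cite{FT} that, for $n\geq 2$, ZFC does not determine isomorphism of $\om^n$-automatic partial orders, boolean algebras, commutative or non commutative rings, and nilpotent groups. They gave atomless boolean algebras $\mathcal B_n$, with $\mathcal B_n$ being $\om^n$-automatic, which are isomorphic under CH and pairwise non isomorphic under Just's axiom AT. They also asked for a characterization of the $\om^n$-automatic boolean algebras.

We strengthen these results in four ways.
\begin{itemize}
\item[(1)] The isomorphism problem is $\Si^2_1$-complete, already for injectively $\om$-automatic partial orders of height two. Every $\Si^2_1$ sentence, for example CH, is provably equivalent to one of its instances (Theorem \ref{main} and its corollaries).
\item[(2)] The $\om$-automatic boolean algebras are the finite products of algebras from an explicit list, and their isomorphism problem is decidable (Theorems \ref{class} and \ref{dec}). This answers the question of \cite{FT} for $n=1$, and shows that the restriction $n\geq 2$ is necessary for boolean algebras.
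\item[(3)] For all the other classes above, that restriction can be dropped (Corollary \ref{range}). For rings and groups we rely on a theorem of Brian \cite{Brian}.
\item[(4)] An infinite family of boolean algebras with independent isomorphism relation exists at the single level $\om^2$, the lowest possible one, and OCA can be used in place of AT (Theorem \ref{family}).
\end{itemize}

Section 2 collects the facts on automata that we need. In Section 3 we simulate analytical structures by $\om$-automatic ones. Section 4 contains the classification of the $\om$-automatic boolean algebras. The set-theoretic tools are stated in Section 5, and the results on isomorphism are proved in Section 6. Section 7 lists what remains open.

\section{Automata}

A tuple of $\om$-words is read as one word over the product alphabet, and a relation is \emph{regular} if a B\"uchi automaton accepts it. Finite words are padded with a blank symbol, the integer $n$ is written $0^n10^\om$, and a subset of $\om\times k$ is an $\om$-word over $\{0,1\}^k$. We write $x=^*y$ when $x$ and $y$ agree from some position on. The \emph{shift} $S$ deletes the first letter of a word, so $SX=\{n\mid n+1\in X\}$ for $X\subseteq\om$.

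\begin{The}[B\"uchi, McNaughton, see \cite{Thomas}]\label{buchi}
The regular relations are exactly those definable in the monadic second-order logic of $(\om,<)$. They are Borel, they are effectively closed under boolean operations and projections, and their emptiness is decidable. A nonempty regular relation contains an ultimately periodic tuple.
\end{The}

\begin{The}[Kaiser, Rubin, B\'ar\'any \cite{KRB}]\label{krb}
Let $\approx$ be a regular equivalence relation on a set $L$ of $\om$-words.
\begin{enumerate}
\item If $R\subseteq L^2$ is regular, so is the set of $x$ such that $\{y\mid R(x,y)\}$ meets only finitely many classes.
\item If there are countably many classes, some regular set contains exactly one word of each class.
\item Every countable regular set is a finite union of sets $Uv^\om$, where $U$ is a regular set of finite words and $v$ is a finite word.
\end{enumerate}
\end{The}

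\emph{Blocking by $d$} means regarding each $\om$-word over an alphabet $\Si$ as an $\om$-word over $\Si^d$. We always apply it simultaneously to all the words under consideration. It then has no effect on regularity, and it turns $S^d$ into $S$.

\section{Automatic structures}

Signatures are finite, and functions are identified with their graphs. An \emph{$\om$-automatic presentation} of a structure $\MM$ is a map $h$ from a regular set $L$ onto its domain such that the equality and the relations of $\MM$ have regular inverse images. A word $x\in L$ is a \emph{name} of $h(x)$. The presentation is \emph{injective} if $h$ is. Using automata on $\om^n$-words or on infinite binary trees, one gets $\om^n$-automatic and $\om$-tree-automatic presentations. An $\om$-automatic presentation can be effectively converted into either kind, see \cite[Section 3]{FT}. The \emph{isomorphism problem} for a class is the set of pairs of tuples of automata which present isomorphic members of the class.

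A subset of a presented structure, or a map between two presented structures, is called \emph{regular} if the corresponding relation on names is regular. We shall often use the following consequence of Theorem \ref{buchi}.
\begin{itemize}
\item[(UP)] A nonempty regular set has an element with an ultimately periodic name.
\end{itemize}
Such an element forms a regular singleton. By induction, every element of a finite regular set has an ultimately periodic name and may serve as a parameter in the definition of regular sets.

A relation on integers and on \emph{reals}, i.e.\ elements of $2^\om$, is \emph{analytical} if it is definable without parameters in second-order arithmetic. A family of structures $\TT_{\bar x}$, indexed by tuples of integers and reals, is a \emph{regular family} if their elements are $\om$-words and the conditions $t\in\TT_{\bar x}$ and $\TT_{\bar x}\models R(\bar t)$ are regular in all their variables.

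The next lemma is a variant of the main construction of \cite{KLL}. Its first step uses reversible computations \cite{Bennett}, as in \cite{KNRS}.

\begin{Lem}\label{switch}
From a formula $\varphi(\bar x)$ of second-order arithmetic one can compute a regular family $(\TT_{\bar x})$ and injective presentations of two nonempty structures $\UU_0\not\cong\UU_1$, such that $\TT_{\bar x}\cong\UU_1$ when $\varphi(\bar x)$ holds and $\TT_{\bar x}\cong\UU_0$ otherwise.
\end{Lem}

\begin{proof}
Using a prenex form, it suffices to treat quantifier-free formulas, negations and existential quantifiers.

Let $\varphi$ be quantifier-free. Take a deterministic Turing machine with $\bar x$ on a read-only tape which runs forever exactly when $\varphi(\bar x)$ holds. An \emph{instruction} specifies the old and new states, the symbols read and written, and the moves of the heads. A \emph{vertex} consists of a state, positions of the heads, an almost everywhere blank work tape, and a finite list of instructions, written on parallel tracks. Put $c\to c'$ if $c'$ is obtained from $c$ by executing one instruction and appending it to the list. This relation is regular in $(\bar x,c,c')$.

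For fixed $\bar x$ it is an injective partial function, because the last instruction of the list can be undone. It also increases the length of the list. Hence the graph is a countable disjoint union of directed paths, each finite or of type $\om$. Mark by a unary predicate the initial configuration with the empty list. It is the first vertex of a path, which is infinite if and only if $\varphi(\bar x)$ holds.

Let $\UU_0$ consist of $\aleph_0$ unmarked paths of each size $\leq\om$ and of $\aleph_0$ paths of each finite size with the first vertex marked. This structure is clearly injectively $\om$-automatic. Let $\UU_1$ be $\UU_0$ together with one marked infinite path. The disjoint union $\TT_{\bar x}$ of the above graph and $\UU_0$ is as required.

For a negation, exchange $\UU_0$ and $\UU_1$.

Finally consider $\exists y\,\varphi(\bar x,y)$. By a sum of structures we mean their disjoint union, with a new equivalence relation whose classes are the summands. Let $\TT'_{\bar x}$ be the sum of one copy of $\TT_{\bar x,y}$ for each $y$ and each $z\in2^\om$, and of one copy of $\UU_0$ for each $z\in 2^\om$. Writing $y$ and $z$ on new tracks makes this a regular family. If there is no witness $y$, then $\TT'_{\bar x}$ is a sum of $2^{\aleph_0}$ copies of $\UU_0$. Otherwise it is a sum of $2^{\aleph_0}$ copies of each of $\UU_0$ and $\UU_1$. These two sums are injectively $\om$-automatic and not isomorphic.
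\end{proof}

A sequence of structures $(\MM_n)_{n<\om}$ is \emph{analytical} if $\MM_n=(D,(R_{i,n})_i)/{\approx}$, where the set $D\subseteq2^\om$, the congruence $\approx$, and the relations $\{(n,\bar a)\mid \bar a\in R_{i,n}\}$ are analytical. A partial order has \emph{height two} if its longest chains have two elements.

\begin{Pro}\label{transfer}
From the definition of an analytical sequence $(\MM_n)$ and from $n$, one can compute an injective $\om$-automatic presentation of a partial order $P_n$ of height two, such that $P_m\cong P_n$ if and only if $\MM_m\cong\MM_n$.
\end{Pro}

\begin{proof}
We apply three transformations, each of which preserves and reflects isomorphism.

First define $\MM'_n$ on the set $2\times2^\om\times2^\om$, which we identify with $2^\om$. Pull back the relations and the equality of $\MM_n$ along the partial map $(1,a,z)\mapsto a/{\approx}$, $a\in D$. The remaining points occur in no relation. Thus each element of $\MM_n$ is replaced by a class of size $2^{\aleph_0}$, and $2^{\aleph_0}$ isolated points are added.

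Next apply Lemma \ref{switch} to the $i$th relation of $\MM'_n$, obtaining a family $\TT^i_{n,\bar a}$. Let $\mathcal N_n$ be the disjoint union of $2^\om$, distinguished by a unary predicate, and of one copy of $\TT^i_{n,\bar a}$ for every $i$ and every tuple $\bar a$. For each $i$, a new relation links $\bar a$ to all the elements of its copy. The structures $\mathcal N_n$ form a regular family. A permutation $f$ of $2^\om$ extends to an isomorphism $\mathcal N_m\to\mathcal N_n$ if and only if $\TT^i_{m,\bar a}\cong\TT^i_{n,f(\bar a)}$ for all $i$ and $\bar a$. This says that $f$ is an isomorphism $\MM'_m\to\MM'_n$.

Finally let $R_i$ be the relations of $\mathcal N_n$, of arities $k_i$, and fix distinct positive integers $\ell(i,j)$ for $1\leq j\leq k_i$. Form a graph with a vertex $a$ for each $a\in\mathcal N_n$ and a vertex $(i,\bar a)$ for each $\bar a\in R_i$. Attach two new leaves to each vertex of the first kind and three to each vertex of the second kind. Join $(i,\bar a)$ to $a_j$ by a new path with $2\ell(i,j)$ edges. The numbers of adjacent leaves identify the two kinds of vertices, and the lengths of the paths then give back $\mathcal N_n$. The graph is bipartite, with both kinds of vertices on the same side. Place the vertices of that side below their neighbours. The resulting partial orders $P_n$ form a regular family, and fixing $n$ gives the presentation.
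\end{proof}

\section{The $\om$-automatic boolean algebras}

Let $\two$ be the two-element algebra and let $\QQ=\PP(\om)/\Fin$. The shift $S$ induces an automorphism $\sigma$ of $\QQ$. For $k\geq1$, let $\FF_k$ be the algebra of finite or cofinite subsets of $\om\times k$. It is isomorphic to $\FF=\FF_1$. The sets $\{n\}\times k$ are called \emph{fibres}, and a set \emph{splits} a fibre if it contains some but not all of its points. Put
$$\HH_k=\{X\subseteq\om\times k\mid X\mbox{ splits only finitely many fibres}\}.$$
Thus $\HH_1=\PP(\om)$. Algebras of this kind go back to Hanf \cite{Hanf}.

The algebras $\two$, $\FF_k$, $\QQ$, $\HH_k$ and their finite products have obvious $\om$-automatic presentations, which we call \emph{standard}. Blocking by $d$ turns $\PP(\om)$ into $\PP(\om)^d$ and $\QQ$ into $\QQ^d$. This section is devoted to the following result.

\begin{The}\label{class}
A boolean algebra is $\om$-automatic if and only if it is isomorphic to a finite product of algebras among $\two$, $\FF$, $\QQ$ and $\HH_k$, $k\geq1$. Moreover, after a suitable blocking, every $\om$-automatic presentation of a boolean algebra admits a regular isomorphism onto a standard presentation.
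\end{The}

Only the second assertion needs a proof, and it is clear for finite algebras. Fix a presentation $h:L\to B$ of an infinite boolean algebra, with $L\subseteq\Si^\om$. Let $F$ be the ideal of finite unions of atoms. It consists of the elements having finitely many elements below them, so it is regular by Theorem \ref{krb}. We shall describe $F$, then $B/F$, and then the way they fit together. We write $a\sqcup b=c$ when $a\cap b=0$ and $a\cup b=c$, and $B|a$ for the algebra of elements below $a$.

\subsection{Splicing names}

For nonempty finite sets of integers, $I<J$ means $\max I<\min J$. The Milliken--Taylor theorem \cite{Milliken,Taylor} and compactness give the following fact. For every $r$ there is $M$ such that, for each colouring with $r$ colours of the pairs $I<J$ of subsets of $M$, there are $I<K<J$ for which $(I,J)$, $(I\cup K,J)$ and $(I,K\cup J)$ have the same colour.

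Words are spliced along a common factorization in \cite{KL,KRB}. The point of the next lemma is that this can be made to respect the boolean operations.

\begin{Lem}\label{splice}
There is an integer $M$ with the following property. Let $a_0,\dots,a_{M-1}$ be pairwise disjoint elements of $B$, and for nonempty $I\subseteq M$ let $x_I$ be a name of $a_I=\bigcup_{i\in I}a_i$. Then there are $I<K$ and a partition of $\om$ into consecutive finite intervals $T_0,T_1,\dots$ as follows. For $X\subseteq\om$, let $y_X$ agree with $x_{I\cup K}$ on $\bigcup_{n\in X}T_n$ and with $x_I$ elsewhere. Then $y_X\in L$ and
$$h(y_X)=a_I\sqcup\psi(X),$$
where $\psi:\PP(\om)\to B|a_K$ is a homomorphism with $\psi(\om)=a_K$.

If all the $x_I$ are ultimately periodic, one can arrange that $T_1,T_2,\dots$ have the same length and that each $x_I$ has the same factor on all of them.
\end{Lem}

\begin{proof}
Take a B\"uchi automaton for the relation $h(x)\sqcup h(y)=h(z)$ on $L$, and choose $M$ for its number of states. For each pair $I<J$ fix an accepting run on $(x_I,x_J,x_{I\cup J})$. There are finitely many runs. So we can choose $0=t_0<t_1<\cdots$ such that each run is in one state $q(I,J)$ at all the positions $t_1,t_2,\dots$, and visits a final state between any two of them. Put $T_n=[t_n,t_{n+1})$. In the ultimately periodic case, take ultimately periodic runs, take $t_1$ beyond all the preperiods, and let $t_{n+1}-t_n$ be a fixed common period for $n\geq 1$.

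Choose $I<K<J$ with $q(I,J)=q(I\cup K,J)=q(I,K\cup J)$. Define $z_X$ from $x_{K\cup J}$ and $x_J$, and $w_X$ from $x_{I\cup K\cup J}$ and $x_{I\cup J}$, in the same way as $y_X$. If $X\cap Y=\emptyset$, pieces of the three runs combine into an accepting run on $(y_X,z_Y,w_{X\cup Y})$. Thus these words are in $L$ and
\begin{equation}\label{add}
h(y_X)\sqcup h(z_Y)=h(w_{X\cup Y}).
\end{equation}
In particular $h(y_X)\sqcup a_J=h(w_X)=a_I\sqcup h(z_X)$. As $a_I\cap a_J=0$, there is an element $\psi(X)$ such that
$$h(w_X)=a_I\sqcup a_J\sqcup\psi(X),\quad h(y_X)=a_I\sqcup\psi(X),\quad h(z_X)=a_J\sqcup\psi(X).$$
Now (\ref{add}) gives $\psi(X)\sqcup\psi(Y)=\psi(X\cup Y)$ for disjoint $X,Y$. Clearly $\psi(\om)=a_K$.
\end{proof}

\subsection{The atoms}

\begin{Lem}\label{countable}
The ideal $F$ is countable.
\end{Lem}

\begin{proof}
Suppose that there are uncountably many atoms. Choose atoms $a_m$, $m<M$, one after the other, and just after $a_m$ choose the names $x_I$ with $\max I=m$. We require that $a_m$ lies below no element of $F$ having a name $y=^*x_I$ with $\max I<m$. This excludes only countably many atoms, among them all the previous ones.

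Apply Lemma \ref{splice} and fix $k\in K$. The set $\{X\mid a_k\leq h(y_X)\}=\{X\mid a_k\leq\psi(X)\}$ is an ultrafilter on $\om$. It is Borel, since $X\mapsto y_X$ is continuous, and therefore it is principal. So $a_k\leq h(y_X)$ for some finite $X$. But $h(y_X)\leq a_{I\cup K}\in F$, $y_X=^*x_I$ and $\max I<k$. This contradicts the choice of $a_k$.
\end{proof}

We now attach the atoms to positions, in the spirit of \cite{CL}. The counting argument comes from \cite{KNRS}.

\begin{Lem}\label{index}
There are an ultimately periodic set $D\subseteq\om\times k$, for some $k$, and a regular homomorphism $\alpha:B\to\PP(D)$ which maps $F$ bijectively onto the set of finite subsets of $D$.
\end{Lem}

\begin{proof}
By Theorem \ref{krb}, the elements of $F$ have a regular set of unique names, all ultimately periodic with a common period $p$. Code such a name by its shortest prefix, of length a positive multiple of $p$, from which it is obtained by repeating the last $p$ letters forever. This coding is regular and injective. Let $|a|$ be the length of the code of $a\in F$.

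Union is a regular function on codes, so pumping gives a constant $c$ with $|a\cup b|\leq\max(|a|,|b|)+c$. If $m\geq1$ atoms have length at most $n$, then their $2^m-1$ nonempty unions have length at most $n+c\lceil\log_2m\rceil$. Hence $m=O(n)$.

Consider a trim deterministic automaton for the codes of atoms. No path meets two distinct simple cycles, since otherwise the number of accepted words of length at most $n$ would grow at least quadratically. So the language is a finite union of sets $uv^*w$, and it has at most $k$ words of each length, for some $k$. Send an atom $a$ to $(|a|,i)$, where $i<k$ is its lexicographic rank among the atoms of that length. This is a regular bijection onto a definable, hence ultimately periodic, set $D$. Let $\alpha(b)$ be the image of the set of atoms below $b$.
\end{proof}

\subsection{The quotient by the atoms}

We first show that changing a prefix of a name has a bounded effect modulo $F$.

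\begin{Lem}\label{tail}
There is a constant $C$ such that, for all $n$ and all $x\in\Si^\om$, the elements $h(ux)$ with $|u|=n$ and $ux\in L$ lie in at most $C$ classes modulo $F$.
\end{Lem}

\begin{proof}
Fix B\"uchi automata for the equality and the intersection of $B$. For $w\in\Si^n$, let $e(w)$ be the set of states that the first one can reach by reading $(w,w)$. Call $a,b\in B$ \emph{neighbours} if $a=h(wy)$ and $b=h(w'y)$ for some $y$ and some $w,w'\in\Si^n$ with $e(w)=e(w')$. For such $w,w'$, the equality $h(wy)=h(wy')$ implies $h(w'y)=h(w'y')$. So $b$ is determined by $a,w,w'$, and each element has at most $|\Si|^{2n}$ neighbours.

Let $a_i=h(u_ix)$, $i<m$, be distinct modulo $F$, where $|u_i|=n$. We claim that there is $z\in B$ such that $z\cap a_i$ and $z\cap a_j$ are not neighbours for any $i\neq j$. Given $N$, take a finite subalgebra containing the $a_i$ in which each difference $a_i\setminus a_j\notin F$ is a union of at least $N$ atoms of the subalgebra. Choose $z$ in it uniformly at random. For $i\neq j$ we may assume by symmetry that $a_i\setminus a_j\notin F$. Conditionally on $z\cap a_j$, the element $z\cap a_i$ is then uniformly distributed on at least $2^N$ values. So the two are neighbours with probability at most $|\Si|^{2n}2^{-N}$. Taking $N$ large proves the claim.

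Fix a name $\zeta$ of $z$, names $w_iy_i$ of $z\cap a_i$ with $|w_i|=n$, and accepting runs of the second automaton on $(u_ix,\zeta,w_iy_i)$. Let $q_i$ be the state after $n$ letters. If $q_i=q_j$, then $(u_jx,\zeta,w_jy_i)$ is accepted, so $z\cap a_j=h(w_jy_i)$. If also $e(w_i)=e(w_j)$, then $z\cap a_i$ and $z\cap a_j$ are neighbours, and $i=j$. Thus $m$ is at most the number of possible pairs $(q_i,e(w_i))$, which depends only on the automata.
\end{proof}

A \emph{shift presentation} of a boolean algebra $A$ is a presentation $g:L'\to A$, together with an automorphism $\tau$ of $A$, such that $SL'\subseteq L'$ and $g(Sx)=\tau g(x)$ for all $x\in L'$. Then $\tau$ is regular. Blocking by $d$ gives a shift presentation with automorphism $\tau^d$.

\begin{Lem}\label{shift}
After a blocking, $B/F$ is regularly isomorphic to an algebra with a shift presentation.
\end{Lem}

\begin{proof}
Write $\bar h(x)=h(x)/F$. Take a B\"uchi automaton, with set of states $Q$, for the relation $\bar h(x)\leq\bar h(y)$ on $L$. For $|u|=|u'|$, let $r(u,u')$ be the set of states reachable by reading $(u,u')$. Let $t(x)$ be the set of states from which $(x,x)$ is accepted. Whether $ux\in L$, and whether $\bar h(ux)=\bar h(u'x)$, depend on $x$ only through $t(x)$. By Lemma \ref{tail} there are therefore sets $U_n\subseteq\Si^n$ of size at most $C2^{|Q|}$ such that, whenever $ux\in L$ and $|u|=n$, we have $\bar h(ux)=\bar h(u'x)$ for some $u'\in U_n$.

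As these sizes are bounded, there are $m$, $d\geq1$ and a bijection $\pi:U_{m+d}\to U_m$ with $r(\pi(u),\pi(u'))=r(u,u')$. The pair $(ux,u'y)$ is then accepted if and only if $(\pi(u)x,\pi(u')y)$ is. Hence
$$\tau(\bar h(ux))=\bar h(\pi(u)x)\qquad(u\in U_{m+d},\ ux\in L)$$
defines a regular automorphism of $B/F$. If $u\in U_m$ and $ux\in L$, then $\bar h(ux)$ has a name in $U_{m+d}S^dx$, so $\tau\bar h(ux)$ has a name in $U_mS^dx$.

Let $L'$ consist of the words $x\in\Si^\om$ annotated at each position $jd$ with some $u_j\in U_m$, in such a way that, for all $j\geq0$,
$$u_jS^{jd}x\in L\quad\mbox{and}\quad\bar h(u_{j+1}S^{(j+1)d}x)=\tau\bar h(u_jS^{jd}x).$$
This condition is expressible in monadic second-order logic. Let $g$ send the annotated word to $\bar h(u_0x)$. By the previous paragraph $g$ is onto. The relation $g(x')=\bar h(y)$ is regular, $S^dL'\subseteq L'$, and $gS^d=\tau g$. It remains to block by $d$.
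\end{proof}

\begin{Lem}\label{chi}
Let $(g,\tau)$ be a shift presentation of an infinite boolean algebra $A$. There are $d\geq1$, $a\neq0$ and a homomorphism $\chi:\QQ\to A|a$ with $\chi(1)=a$ and $\chi\sigma=\tau^d\chi$. It is regular from the standard presentation of $\QQ$ to the presentation $g$ blocked by $d$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{splice} to $g$. The algebra $A$ has $M$ disjoint nonzero elements, and by Theorem \ref{buchi} they can be chosen together with ultimately periodic names $x_I$. We obtain $y_X=u_{X(0)}v_{X(1)}v_{X(2)}\cdots$, where $|u_0|=|u_1|=t$ and $|v_0|=|v_1|=d$. Put
$$\chi(X)=g(v_{X(0)}v_{X(1)}\cdots)\setminus g(v_0^\om).$$
Then $\chi(SX)=\tau^t\psi(X)$. Since $S$ is a surjective endomorphism of $\PP(\om)$, the map $\chi$ is a homomorphism, and $a=\chi(\om)=\tau^t(a_K)\neq0$. Moreover $\chi(SX)=\tau^d\chi(X)$. If $X$ is finite then $S^jX=\emptyset$ for some $j$, so $\chi(X)=0$. Thus $\chi$ factors through $\QQ$.
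\end{proof}

\begin{Pro}\label{quot}
After a blocking, a boolean algebra $A$ with a shift presentation $(g,\tau)$ is regularly isomorphic to $\two^r\times\QQ^l$ for some $r,l$.
\end{Pro}

\begin{proof}
The subalgebra $\Fix(\tau)$ of fixed points is regular, and it inherits a shift presentation whose automorphism is the identity. If it were infinite, Lemma \ref{chi} would give a nonzero $\chi$ with $\chi\sigma=\chi$. The images of the even and of the odd integers would then be equal and disjoint, with nonzero union, which is absurd. So $\Fix(\tau)$ is finite. By blocking, $\Fix(\tau^d)$ is finite for every $d\geq1$.

The algebra $A$ is the product of the $A|b$, where $b$ ranges over the atoms of $\Fix(\tau)$. It suffices to treat each factor and to pass to a common blocking. The finite factors are powers of $\two$. If $A|b$ is infinite, apply Lemma \ref{chi} to it. Then $a\in\Fix(\tau^d)$. Take an atom $c\leq a$ of $\Fix(\tau^d)$ and replace $\chi(X)$ by $\chi(X)\cap c$. We claim that $\chi:\QQ\to A|c$ is now an isomorphism.

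Let $N\geq1$. The automorphism $\tau^d$ permutes the atoms of $\Fix(\tau^{dN})$ below $c$. The union of an orbit is in $\Fix(\tau^d)$, so it equals $c$. Hence there are at most $N$ such atoms. On the other hand, the $N$ elements $\chi[N\om+i]$, $i<N$, belong to $\Fix(\tau^{dN})$, form a partition of $c$, and are permuted cyclically by $\tau^d$. So they are nonzero, and they are exactly these atoms.

It follows that $\chi$ vanishes on no nonzero element with an ultimately periodic name. Also, an element of $A|c$ with an ultimately periodic name is fixed by some $\tau^{dN}$, so it is in the range of $\chi$. By (UP), $\chi$ is injective and surjective, as claimed.

Finally the distinct elements $\tau^i(c)$ form a finite partition of $b$, and the regular maps $\tau^i\chi$ identify $A|b$ with a power of $\QQ$.
\end{proof}

\subsection{The classification}

\begin{Lem}\label{endo}
A regular unital endomorphism $\Theta$ of $\QQ$ which commutes with $\sigma$ is equal to $\sigma^c$ for some $c\in\Z$.
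\end{Lem}

\begin{proof}
Take a B\"uchi automaton with $q$ states for the graph of $\Theta$. The element $\Theta[N\om]$ is fixed by $\sigma^N$, and its $N$ translates form a partition of $1$. So it equals $[N\om+j]$ for some $0\leq j<N$. Suppose that $q<j<N-q$. In the accepted word
$$\big((1,0)\,(0,0)^{j-1}\,(0,1)\,(0,0)^{N-j-1}\big)^\om$$
every maximal interval of letters $(0,0)$ carries a loop of the run, of length dividing $q!$. We can lengthen by $q!$ either all the intervals of the first kind or all those of the second kind. With $N'=N+q!$, this shows that $\Theta[N'\om]$ equals both $[N'\om+j+q!]$ and $[N'\om+j]$, a contradiction.

Thus for each $N$ there is $c$ with $|c|\leq q$ and $\Theta[N\om]=\sigma^c[N\om]$. One value of $c$ works for infinitely many $N$ of the form $m!$. Then $\Theta$ and $\sigma^c$ agree on all periodic sets, and by (UP) they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
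The map $\alpha$ of Lemma \ref{index} induces a regular homomorphism $\Phi:B/F\to\PP(D)/\Fin$. Since $\alpha$ maps $F$ bijectively onto the finite sets, $b\mapsto(\alpha(b),b/F)$ is a regular isomorphism of $B$ onto $\{(Y,a)\mid[Y]=\Phi(a)\}$. After a blocking, Lemma \ref{shift} and Proposition \ref{quot} identify $B/F$ with $A=\two^r\times\QQ^l$. As $D$ is ultimately periodic, a further blocking identifies $\PP(D)$ with some $\two^s\times\PP(\om)^k$. So we may assume that
$$B=\two^s\times\{(Y_1,\dots,Y_k,a)\in\PP(\om)^k\times A\mid[Y_j]=\Phi_j(a)\mbox{ for all }j\},$$
where the $\Phi_j:A\to\QQ$ are regular unital homomorphisms. This form is preserved by blocking.

Let $\sigma$ act on $A$ coordinatewise, and trivially on $\two^r$. For each $\varepsilon\in\two^r$ take an automaton for the relation $\Phi(\varepsilon,[\bar X])=[\bar Y]$. There are $m<n$ such that each of these automata reaches the same set of states after $m$ and after $n$ zero letters. Prefixing $m$ zero letters acts as $\sigma^{-m}$, so $\sigma^m\Phi\sigma^{-m}=\sigma^n\Phi\sigma^{-n}$. After blocking by $n-m$, every $\Phi_j$ commutes with $\sigma$.

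The only fixed points of $\sigma$ in $\QQ$ are $0$ and $1$. Hence $\Phi_j$ sends the unit of exactly one factor of $A$ to $1$, and it depends only on that factor. We say that $j$ is \emph{attached} to this factor. If the factor is $\two$, then $\Phi_j$ is the inclusion of $\two$ in $\QQ$. If it is $\QQ$, then $\Phi_j$ acts on it as some $\sigma^{c_j}$, by Lemma \ref{endo}.

Moving the first $e$ letters of $Y_j$ into the finite factor replaces $s$ by $s+e$ and $c_j$ by $c_j+e$. So we can make all the $c_j$ equal to one integer $c$. Replacing the coordinate $a$ by $\sigma^c(a)$, we get $c=0$.

Now $B$ is the product of $\two^s$ and of one algebra for each factor of $A$. A factor $\two$ with $k'$ attached indices gives $\FF_{k'}$, or $\two$ if $k'=0$. A factor $\QQ$ with $k'$ attached indices gives $\HH_{k'}$, or $\QQ$ if $k'=0$. All these identifications are regular.
\end{proof}

\section{Axioms of set theory}

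We work in ZFC, whose consistency is assumed in statements of independence. A \emph{$\Si^2_1$ formula} has the form $\exists\mathcal X\subseteq2^\om\ \varphi$, where $\varphi$ is a formula of second-order arithmetic with an extra predicate for $\mathcal X$. The continuum hypothesis CH is an example: it says that $2^\om$ has a linear order in which every element has countably many predecessors. We use the following standard normal form.

\begin{Lem}\label{normal}
From a $\Si^2_1$ formula $\varphi(i,j)$ one can compute $k$ and a formula $\theta$ of second-order arithmetic such that $\varphi(i,j)$ is equivalent to
$$\exists f:2^\om\to2^\om\ \ \forall u_1,\dots,u_k\in 2^\om\ \ \theta(i,j,\bar u,f(u_1),\dots,f(u_k)).$$
\end{Lem}

\begin{proof}
Regard integers as particular reals, replace $\mathcal X$ by its characteristic function, and introduce Skolem functions. The formula becomes $\exists f_1\cdots\exists f_r\forall\bar u$ followed by an arithmetical statement about terms in the $f_l$. Replace $f_l(\bar v)$ by $f(\langle l,\bar v\rangle)$, using a recursive coding of tuples. Then, starting with the innermost terms, replace each $f(t)$ by $f(u)$, where $u$ is a new universally quantified variable, and add the premise $u=t$.
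\end{proof}

We write OCA for Todor\v{c}evi\'c's Open Coloring Axiom and AT for Just's axiom. Both are consistent with ZFC, see \cite[Section 5]{FT}. We use them only through the theorems below.

In the next two statements $U$ and $V$ are countably infinite sets, $\II$ is a proper ideal on $V$ containing the finite sets, and $\Psi:\PP(U)\to\PP(V)/\II$ is a homomorphism, not necessarily unital, which vanishes on finite sets. A \emph{lifting} of $\Psi$ on $A\subseteq U$ is a map $H:\PP(A)\to\PP(V)$ with $[H(X)]=\Psi(X)$ for all $X\subseteq A$.

\begin{The}[Just \cite{Just}, see {\cite[Section 5]{FT}}]\label{just}
Assume {\rm AT} or {\rm OCA}, and let $\II$ be $F_\sigma$. Every uncountable almost disjoint family of infinite subsets of $U$ has a member which is a finite union of sets on each of which $\Psi$ has a continuous lifting.
\end{The}

\begin{The}[Farah {\cite[Chapter 1]{Farah}}]\label{farah}
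Let $\II$ be countably generated. If $\Psi$ has a continuous lifting on $A$, there is a partial function $e$ from $V$ to $A$ such that $\Psi(X)=[e^{-1}(X)]$ for all $X\subseteq A$.
\end{The}

\begin{The}\label{brian}
Under {\rm CH}, the automorphisms $\sigma$ and $\sigma^{-1}$ are conjugate in the automorphism group of $\QQ$. Under {\rm OCA} they are not.
\end{The}

The first assertion is the main theorem of Brian \cite{Brian}. The second combines a result of van Douwen with the triviality of all automorphisms of $\QQ$ under OCA \cite{DFV}, as explained in the introduction of \cite{Brian}.

\section{The isomorphism relation}

\subsection{Partial orders}

\begin{The}\label{main}
From a $\Si^2_1$ definition of an equivalence relation $E$ on $\om$ and from $n$, one can compute an injective $\om$-automatic presentation of a partial order $P_n$ of height two, such that for all $m,n$
$$m\,E\,n\iff P_m\cong P_n.$$
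\end{The}

The analogue for computable structures and $\Si^1_1$ equivalence relations is proved in \cite{FFH}. Our coding adapts the method of inverse systems of groups from uncountable model theory. In particular Shelah and V\"ais\"anen coded branches of trees, and $\Si^1_1$ equivalence relations on $2^\kappa$, into isomorphism of models \cite{SV1,SV2}. Here the system is indexed by the countable sets of reals. This makes it analytical and avoids any hypothesis on the continuum.

Let $k$ and $\theta$ be given by Lemma \ref{normal} for $E$. The letters $a,b$ now range over the nonempty countable subsets of $2^\om$. Let $W_a$ be the set of triples $(i,j,p)$ such that $p:a\to2^\om$ and $\theta(i,j,\bar u,p(u_1),\dots,p(u_k))$ holds for all $\bar u\in a^k$. Let $V_a$ be the vector space over $\mathbb F_2$ with basis $W_a$. For $a\subseteq b$, restriction of $p$ defines a linear map $\rho_{ba}:V_b\to V_a$. Let $Z$ be the vector space over $\mathbb F_2$ with basis $(e_i)_{i<\om}$, and define linear maps $\partial:V_a\to Z$ by $\partial(i,j,p)=e_i+e_j$. A family of vectors $v_a\in V_a$ is \emph{coherent} if $\rho_{ba}(v_b)=v_a$ whenever $a\subseteq b$.

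\begin{Lem}\label{limit}
We have $m\,E\,n$ if and only if there is a coherent family $(v_a)$ such that $\partial v_a=e_m+e_n$ for all $a$.
\end{Lem}

\begin{proof}
If $f$ witnesses $m\,E\,n$, take $v_a=(m,n,f|a)$.

Conversely let $(v_a)$ be such a family, and let $s_a\subseteq W_a$ be the finite support of $v_a$. For $a\subseteq b$, every member of $s_a$ is the restriction of a member of $s_b$, so $|s_a|\leq|s_b|$. Since a countable union of countable sets is countable, the numbers $|s_a|$ are bounded. Let the maximum be attained at $a_0$. For $a_0\subseteq a\subseteq b$, restriction is then a bijection from $s_b$ onto $s_a$.

Thus each $(i,j,p)\in s_{a_0}$ has a unique extension $(i,j,p_a)\in s_a$ for every $a\supseteq a_0$, and these extensions are compatible. Their union is a function $f:2^\om\to2^\om$. Every $k$-tuple of reals lies in some $a\supseteq a_0$, so $f$ witnesses $i\,E\,j$.

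Consider the linear form on $Z$ which takes the value $1$ at $e_i$ exactly when $i\,E\,m$. We have just seen that it vanishes on $\partial w$ for each $w\in s_{a_0}$. So it vanishes on $\partial v_{a_0}=e_m+e_n$, and $n\,E\,m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An element of $V_a$ is coded by a real which lists an enumeration of $a$ and finitely many triples $(i,j,p)$, each $p$ being given by its sequence of values. Being a code is analytical. Equality of the coded elements, addition, the maps $\rho_{ba}$ and $\partial$ are arithmetical in the codes.

The structure $\MM_n$ has three sorts, distinguished by unary predicates: $\om$, $2^\om$, and the disjoint union of the $V_a$. Its relations are:
\begin{enumerate}
\item the successor on $\om$, and membership between $\om$ and $2^\om$;
\item the set of $(c,x,y)$ such that, for some $a$, the real $c$ codes a vector $w\in V_a$, $x\in V_a$, and $y=x+w$;
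\item the set of $(x,y)$ such that $x\in V_b$ and $y=\rho_{ba}(x)$ for some $a\subseteq b$;
\item the set of $(i,x)$ such that $e_i$ occurs in $e_n+\partial x$.
\end{enumerate}
Only the last relation depends on $n$, and the sequence $(\MM_n)$ is analytical.

Consider a permutation $\pi$ of the domain which respects the sorts. It preserves (1) if and only if it is the identity on $\om$ and on $2^\om$. In that case it preserves (2) if and only if it maps each $V_a$ to itself and commutes with its translations. This means that $\pi(x)=x+v_a$ on $V_a$, for some $v_a\in V_a$. Such a map preserves (3) if and only if $(v_a)$ is coherent. It carries the relation (4) of $\MM_m$ to that of $\MM_n$ if and only if $\partial v_a=e_m+e_n$ for all $a$.

By Lemma \ref{limit}, $\MM_m\cong\MM_n$ if and only if $m\,E\,n$. Proposition \ref{transfer} completes the proof.
\end{proof}

\begin{Cor}\label{complete}
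For every $n\geq1$, the isomorphism problems for $\om^n$-automatic structures and for $\om^n$-automatic partial orders are $\Si^2_1$-complete under many-one reductions. In particular they are not $\Pi^2_1$-sets. The same holds for $\om$-tree-automatic presentations, and for injective presentations of each kind.
\end{Cor}

\begin{proof}
Words and trees are coded by reals, and acceptance is analytical uniformly in the automaton. An isomorphism is given by a set of pairs of names satisfying a condition which quantifies only over names. So these problems are $\Si^2_1$. Given a $\Si^2_1$-set $X\subseteq\om$, let $E$ have the class $\{0\}\cup\{i+1\mid i\in X\}$, all other classes being singletons. Then $i\in X$ if and only if $P_{i+1}\cong P_0$.
\end{proof}

\begin{Cor}\label{sentence}
For every $\Si^2_1$ sentence $\varphi$ there is a computable sequence of injectively $\om$-automatic partial orders for which {\rm ZFC} proves: they are all isomorphic if $\varphi$ holds, and pairwise non isomorphic if $\varphi$ fails. This applies in particular to {\rm CH}.
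\end{Cor}

\begin{proof}
Apply Theorem \ref{main} to the relation ``$i=j$ or $\varphi$''.
\end{proof}

\subsection{Boolean algebras}

Consider a product
$$B=\two^s\times\FF^r\times\QQ^t\times\HH_{k_1}\times\cdots\times\HH_{k_m}.$$
Put $K=\{k_1,\dots,k_m\}$. Let $\delta=1$ if $r>0$, and $\delta=\gcd K$ if $r=0$, with $\gcd\emptyset=0$.

\begin{Lem}\label{inv}
The integers $r$ and $\min(t,1)$, the set $K$, and the class of $s$ in $\Z/\delta\Z$ form a complete system of isomorphism invariants for $B$.
\end{Lem}

\begin{proof}
The evident isomorphisms $\QQ^2\cong\QQ$, $\HH_k^2\cong\HH_k$, $\HH_k\times\two^k\cong\HH_k$ and $\FF\times\two\cong\FF$ show that products with the same data are isomorphic.

Conversely suppose that $B\cong B'$. The number $r$ is the number of atoms of $B/F$, where $F$ is the ideal generated by the atoms. The unit of $\QQ^t$ is the largest element with no atom below it. So $r$ and $\min(t,1)$ are invariants, and we may assume $t=t'=0$. Both algebras are then algebras of sets of atoms, and the isomorphism is induced by a bijection $f$ between the atoms. The unit of $\FF^r$ represents the union of the atoms of $B/F$. Hence, up to a finite set, $f$ maps the union of all the fibres of the factors $\HH_{k_i}$ onto the corresponding set for $B'$.

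We claim that $f$ maps all but finitely many fibres into fibres. Otherwise there are distinct fibres $G_n$ and points $p_n,q_n\in G_n$ such that $f(p_n)$ and $f(q_n)$ lie in different fibres. Passing to a subsequence, we may assume that all these target fibres are distinct. The union of the fibres of the points $f(p_n)$ belongs to $B'$, but its inverse image splits every $G_n$. This is impossible.

The same holds for $f^{-1}$. So $f$ induces a size-preserving bijection between cofinite sets of fibres, and $K=K'$. If $r=0$, counting the finitely many remaining atoms gives $s-s'\in\delta\Z$.
\end{proof}

\begin{The}\label{dec}
The isomorphism problem for $\om$-automatic boolean algebras is decidable. Each of its instances is provable or refutable in {\rm ZFC}.
\end{The}

\begin{proof}
Given a presentation, enumerate the triples made of an integer $d$, a standard presentation and a B\"uchi automaton. By Theorem \ref{buchi} we can test whether the automaton defines an isomorphism from the given presentation, blocked by $d$, onto the standard one. By Theorem \ref{class} some triple passes the test. Do this for both presentations and compare the invariants of Lemma \ref{inv}. The correctness of this algorithm has been proved in ZFC, which gives the last assertion.
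\end{proof}

We now pass to words of length $\om^2$. Let $\CC_k=\HH_k^\om/\Fin$ be the reduced power of $\HH_k$, in which two sequences are identified when they are eventually equal. Name a sequence $(X_n)$ by the $\om^2$-word $X_0X_1\cdots$. The domain, the equality and the operations are each defined by a regular condition on $\om$-words, required to hold for all $n$ or for almost all $n$. By the substitution property of regular $\om^2$-languages \cite[Section 2.1]{FT}, $\CC_k$ is $\om^2$-automatic. It is atomless, because a nonzero element has infinitely many nonzero coordinates.

\begin{The}\label{family}
The $\om^2$-automatic atomless boolean algebras $\CC_k$, $k\geq1$, are all isomorphic under {\rm CH}. They are pairwise non isomorphic under {\rm OCA}, and also under {\rm AT}.
\end{The}

\begin{proof}
These algebras have size $2^{\aleph_0}$ and, as reduced powers modulo $\Fin$, they are $\aleph_1$-saturated \cite{JO}. The theory of atomless boolean algebras is complete. So under CH they are isomorphic, by uniqueness of saturated models.

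Assume OCA or AT, and let $\Phi:\CC_k\to\CC_l$ be an isomorphism. By symmetry it suffices to prove $l\leq k$. In $\om\times\om$ or $\om\times\om\times l$, a \emph{column} is obtained by fixing the first coordinate, and $\II$ denotes the ideal generated by the columns. A set is \emph{large} if it meets infinitely many columns in an infinite set. The fibres are now the sets $\{(n,m)\}\times l$. Thus $\CC_l$ consists of the classes modulo $\II$ of the sets which, in almost every column, split only finitely many fibres.

Put $\Psi(X)=\Phi[X\times k]$ for $X\subseteq\om\times\om$. As $N$ ranges over an uncountable almost disjoint family on $\om$, the sets $\{(n,m)\mid n\leq m,\ m\in N\}$ are large and almost disjoint. A finite cover of a large set has a large member. So Theorems \ref{just} and \ref{farah} give a large set $A\subseteq\om\times\om$, a set $Y\subseteq\om\times\om\times l$ and a map $e:Y\to A$ with $\Psi(X)=[e^{-1}(X)]$ for all $X\subseteq A$. In particular
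\begin{equation}\label{ker}
X\in\II\iff e^{-1}(X)\in\II\qquad(X\subseteq A).
\end{equation}

The set $Y$ is large. Otherwise, after removing finitely many columns, we could assume that $Y$ meets every column in a finite set. By (\ref{ker}), so would $e(Y)$. Then $A\setminus e(Y)$ would be outside $\II$ and have an empty inverse image, contrary to (\ref{ker}). Since $[Y]\in\CC_l$, it follows that infinitely many columns contain infinitely many fibres included in $Y$.

We claim that infinitely many columns contain a fibre included in $Y$ on which $e$ is constant. Suppose not, and choose $X\subseteq A$ by independent fair coin tosses. A fibre included in $Y$ on which $e$ is not constant is split by $e^{-1}(X)$ with probability at least $1/2$. If each event of a sequence has probability at least $1/2$, so does the event that infinitely many of them occur. Applying this twice, we find $X$ such that $e^{-1}(X)$ splits infinitely many fibres in each of infinitely many columns. This contradicts $\Psi(X)\in\CC_l$.

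Choose then fibres $G_n\subseteq Y$ in distinct columns such that $e$ has a constant value $t_n$ on $G_n$. By (\ref{ker}) we may pass to a subsequence in which the $t_n$ lie in distinct columns. Put $T=\{t_n\mid n<\om\}$ and $G=\bigcup_nG_n$. These enumerations identify $\CC_k|[T\times k]$ with $\QQ^k$ and $\CC_l|[G]$ with $\QQ^l$. As $[G]\leq\Psi(T)$, the map $x\mapsto\Phi(x)\cap[G]$ is a surjective homomorphism $\QQ^k\to\QQ^l$. It sends $(a,\dots,a)$ to $(a,\dots,a)$, because $e^{-1}(t_n)\cap G=G_n$. So it is linear over the boolean ring $\QQ$. Reducing modulo a maximal ideal gives a surjection $\mathbb F_2^k\to\mathbb F_2^l$, whence $l\leq k$.
\end{proof}

\subsection{Rings and groups}

Consider the $\om$-automatic rings $A=(\Z/3\Z)^\om/\Fin$ and $\tilde A=(\Z/9\Z)^\om/\Fin$. Let $x\mapsto\bar x$ be the reduction $\tilde A\to A$, and let $\iota:A\to3\tilde A$ be the additive bijection given by $\iota(\bar x)=3x$. An element of $A$ or $\tilde A$ is a finite labelled partition of the unit of $\QQ$. So every automorphism of $\QQ$ acts on both rings, compatibly with these maps. Conversely an automorphism of $A$ restricts to its algebra of idempotents, which is $\QQ$.

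For $\eta\in\{\sigma,\sigma^{-1}\}$, let $N_\eta$ be the additive group of $\tilde A$ with the product $x*y=\iota\eta(\bar x\bar y)$. This is a commutative ring without unit in which all triple products vanish. Define a commutative unital ring $R_\eta$ and a group $G_\eta$ by
\begin{align*}
R_\eta&=\Z/81\Z\times N_\eta,&(i,x)(j,y)&=(ij,\ iy+jx+x*y),\\
G_\eta&=\tilde A\times A,&(x,b)(y,c)&=(x+y+\iota\eta(\bar xc),\ b+c).
\end{align*}
Both are $\om$-automatic. In $G_\eta$ a direct computation gives
\begin{equation}\label{grp}
[(x,b),(y,c)]=(\iota\eta(\bar xc-\bar yb),0),\qquad(x,b)^3=(\iota(\bar x),0).
\end{equation}
So $G_\eta$ is nilpotent of class $2$, its centre is $3\tilde A\times\{0\}$, and the quotient by the centre is the additive group $A^2$.

\begin{Pro}\label{conj}
Each of the statements $R_\sigma\cong R_{\sigma^{-1}}$ and $G_\sigma\cong G_{\sigma^{-1}}$ is equivalent to the conjugacy of $\sigma$ and $\sigma^{-1}$ in the automorphism group of $\QQ$.
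\end{Pro}

\begin{proof}
A conjugating automorphism clearly induces both isomorphisms. For the converse, we first show that either isomorphism yields additive bijections $g,k$ of $A$ such that
\begin{equation}\label{iso}
g(\sigma(ab))=\sigma^{-1}(g(a)k(b))\qquad(a,b\in A).
\end{equation}

In $R_\eta$ we have $(i,x)^3=0$ if and only if $9$ divides $i$. Hence $N_\eta\cong\{z\in R_\eta\mid z^3=0\}/9R_\eta$, and an isomorphism of the rings gives an isomorphism $f:N_\sigma\to N_{\sigma^{-1}}$. Let $g$ be the map induced on $A=\tilde A/3\tilde A$. Then $f\iota=\iota g$, and (\ref{iso}) holds with $k=g$.

An isomorphism of the groups acts on the centres by $(\iota a,0)\mapsto(\iota g(a),0)$ for some additive bijection $g$. It also induces an additive bijection $f$ of $A^2$. By the formula for cubes in (\ref{grp}), the first coordinate of $f(a,b)$ is $g(a)$. So $f(0,b)=(0,k(b))$ for an additive bijection $k$. The commutator of the classes $(a,0)$ and $(0,b)$ now gives (\ref{iso}).

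Put $\mu=\sigma g\sigma$, $u=g(1)$ and $v=k(1)$. By (\ref{iso}), $\mu(ab)=g(a)k(b)$, so $\mu(a)=g(a)v=uk(a)$. As $\mu$ is onto, $u$ and $v$ are units. The map $\phi=u^{-1}g=v^{-1}k=(uv)^{-1}\mu$ is then a ring automorphism of $A$. Taking $b=1$ in (\ref{iso}) gives
$$u\,\phi(\sigma a)=\sigma^{-1}(uv)\,\sigma^{-1}(\phi a).$$
For $a=1$ this says $u=\sigma^{-1}(uv)$. Cancelling this unit, we get $\phi\sigma=\sigma^{-1}\phi$. It remains to restrict $\phi$ to the idempotents.
\end{proof}

\begin{Cor}\label{range}
Let $n\geq1$. Each of the following classes contains two $\om^n$-automatic structures whose isomorphism is independent of {\rm ZFC}: partial orders, commutative rings, non commutative rings, and nilpotent groups of any given class $p\geq2$. The class of boolean algebras contains two such structures if and only if $n\geq2$.
\end{Cor}

\begin{proof}
For partial orders use Corollary \ref{sentence}. For commutative rings use $R_\sigma$ and $R_{\sigma^{-1}}$, with Theorem \ref{brian} and Proposition \ref{conj}. For the next two classes use the rings $R_\eta\times M_2(\mathbb F_2)$ and the groups $G_\eta\times H$, where $H$ is a finite $2$-group of class $p$. In both cases the first factor is recovered as the $3$-primary part. For boolean algebras use Theorems \ref{dec} and \ref{family}.
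\end{proof}

\section{Concluding remarks}

We have determined the exact complexity of isomorphism for arbitrary structures and for partial orders at every level, and for boolean algebras at level $\om$. We have not determined it for rings, for groups, or for $\om^n$-automatic boolean algebras with $n\geq2$. The last case seems to call for an extension of Theorem \ref{class} to words of length $\om^n$. Finally, the partial orders of Theorem \ref{main} are not trees, so the question of \cite{KLL} on the exact complexity for $\om$-automatic trees is not answered here.

\end{document}
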